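\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\vp}{\varphi}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Sl}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Ricci}{Ric}
\DeclareMathOperator{\scalar}{scal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Kath--Lauret compact ERP $G_2$-structure]{An elementary construction of the Kath--Lauret compact ERP $G_2$-structure}
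\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kath and Lauret that the solvable Lie group $G_J=\RR^3\ltimes\RR^4$ has a compact quotient carrying an extremally Ricci-pinched closed $G_2$-structure which is not locally equivalent to Bryant's example. The lattice comes from the identity $(2^2-1)(3^2-1)=5^2-1$ and requires no algebraic number theory. The two examples are told apart by the foliation defined by the Ricci tensor, whose leaves are flat in one and hyperbolic in the other. The construction gives infinitely many pairwise non-commensurable lattices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

A $3$-form $\vp$ on a $7$-manifold $M$ is a $G_2$-{\it structure} if every tangent space has a basis in which
\begin{equation}\label{phi}
\vp=e^{123}+e^1\wedge(e^{45}+e^{67})+e^2\wedge(e^{46}-e^{57})-e^3\wedge(e^{47}+e^{56}).
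\end{equation}
Declaring these bases orthonormal and oriented defines a metric $g$ and a Hodge star $\ast$. Two $G_2$-structures are {\it equivalent} if a diffeomorphism carries one to the other, and such a map is then an isometry. For $M$ compact and $d\vp=0$, Bryant \cite[Corollary 3 and Remark 13]{B} showed that
\begin{equation}\label{est}
\int_M\scalar^2\ast 1\leq 3\int_M|\Ricci|^2\ast 1.
\end{equation}
The closed $G_2$-structures attaining equality are called {\it extremally Ricci-pinched} (ERP).

Bryant also found an invariant $G_2$-structure on the homogeneous space
$$
B:=(\Sl_2(\CC)\ltimes\CC^2)/\SU(2)
$$
whose compact quotients are ERP and not Ricci flat \cite[Example 1]{B}. Cleyton and Ivanov \cite[Introduction]{CI} conjectured that the universal cover of every such compact manifold is isometric to Bryant's example. This was refuted by Kath and Lauret \cite{KL}. A third compact example was later found by Ball \cite{Ba}; see \cite{LN} for the classification on Lie groups and \cite{Ke} for recent work on the compact case.

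The example of \cite{KL} is a quotient of the following group. Let $\ag$ be the space of traceless diagonal real $4\times 4$ matrices, with basis
$$
H_1:=\Diag(1,1,-1,-1),\quad H_2:=\Diag(1,-1,1,-1),\quad H_3:=\Diag(1,-1,-1,1),
$$
and let $G_J:=\ag\ltimes\RR^4$, with product
$$
(X,y)(X',y')=(X+X',\,y+\exp(X)y').
$$
We write $y=(y_4,\dots,y_7)$ and $X=x_1H_1+x_2H_2+x_3H_3=\Diag(\lambda_4,\dots,\lambda_7)$. The components of $dX$ and $\exp(-X)dy$, namely
\begin{equation}\label{coframe}
e^i:=dx_i\quad(i=1,2,3),\qquad e^a:=\exp(-\lambda_a)\,dy_a\quad(a=4,\dots,7),
\end{equation}
form a left-invariant coframe. From now on $\vp$ denotes the left-invariant $G_2$-structure on $G_J$ given by \eqref{phi} and \eqref{coframe}. It was discovered by Lauret \cite[Example 4.7]{L}. (Our indices $1,2,\dots,7$ are the indices $7,1,\dots,6$ of \cite{KL}.)

\begin{theorem}\label{main}
\
\begin{enumerate}[{\rm (i)}]
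\item $G_J$ contains a lattice, that is, a discrete cocompact subgroup.
\item For every lattice $\Gamma\subset G_J$, the form $\vp$ induces an ERP closed $G_2$-structure of negative scalar curvature on the compact manifold $M=\Gamma\backslash G_J$.
\item $M$ is not locally isometric to Bryant's example or to any rescaling of it. In particular, the two $G_2$-structures are not locally equivalent, and the Cleyton--Ivanov conjecture is false.
\item $G_J$ contains infinitely many lattices which are pairwise non-commensurable, even as abstract groups.
\end{enumerate}
\end{theorem}

Parts (i)--(iii) are the main result of \cite{KL}, and two non-commensurable lattices are exhibited there. That paper also studies the Laplacian coflow on $G_J$, which we do not consider.

The proof of (i) in \cite{KL} starts from three units in a totally real quartic field, represents them by integer matrices and diagonalizes these simultaneously. The units must be multiplicatively independent. This is obtained from Dirichlet's unit theorem in general, and from a computation with Galois conjugates in the two explicit examples. Part (ii) is quoted from \cite{L}. Part (iii) is deduced from a presentation of Bryant's example on a solvable Lie group \cite{CI} and from Alekseevskii's theorem \cite{A} on isometries between completely solvable groups.

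Our proof uses none of these results. For (i), we place the three generators on the axes $\RR H_1$, $\RR H_2$, $\RR H_3$, so that they are diagonal and independent from the start. Since $\exp(tH_i)=(\cosh t)I+(\sinh t)H_i$, an invariant lattice in $\RR^4$ then comes from the equality $3\cdot 8=24$ (Section \ref{latt}). Varying these numbers gives (iv) (Section \ref{family}). Parts (ii) and (iii) both follow from one computation of the Ricci tensor (Section \ref{geom}). Sections \ref{latt} and \ref{geom} together are a complete proof of (i)--(iii).

Several of the underlying ideas are known. As in \cite{KL}, our lattices consist of a group of units acting on a ring; see also \cite{Y} for earlier work on lattices in the groups $\RR^n\ltimes\RR^{n+1}$. In arithmetic terms, we take one unit from each quadratic subfield of a real biquadratic field. It is classical that such units are independent (see \cite{Ku}), and families of fields in which they are explicit appear in \cite{W,M}. The field behind Section \ref{latt} is $\QQ(\sqrt2,\sqrt3)$, which is also used in \cite[Example 3.4]{KL}, with another basis and another triple of units. The foliation used for (iii) was introduced by Bryant \cite[Remark 13]{B}. Our contribution is to combine these ideas so that only direct verifications remain.

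\section{An explicit lattice}\label{latt}

We identify $\RR^4$ with the commutative algebra of all diagonal $4\times4$ matrices, on which $\exp(X)$ acts by multiplication. The matrices $I,H_1,H_2,H_3$ form an orthogonal basis of this algebra, and
$$
H_i^2=I,\qquad H_1H_2=H_3.
$$
Let $(c_1,c_2,c_3):=(2,3,5)$, define $t_i>0$ by $\cosh t_i=c_i$, and set $S_i:=(\sinh t_i)H_i$. Thus $S_1=\sqrt3\,H_1$, $S_2=\sqrt8\,H_2$, $S_3=\sqrt{24}\,H_3$, and
\begin{equation}\label{rel}
S_i^2=(c_i^2-1)I,\qquad S_1S_2=S_3,\qquad \exp(\pm t_iH_i)=c_iI\pm S_i.
\end{equation}
The groups
$$
\Lambda:=\ZZ t_1H_1+\ZZ t_2H_2+\ZZ t_3H_3,\qquad L:=\ZZ I+\ZZ S_1+\ZZ S_2+\ZZ S_3
$$
are lattices in $\ag$ and $\RR^4$ respectively, each being the integer span of a basis.

\begin{proposition}\label{lattice}
$\Gamma:=\Lambda\ltimes L$ is a lattice in $G_J$.
\end{proposition}

\begin{proof}
By the first two relations in \eqref{rel}, $L$ is the ring $\ZZ[S_1,S_2]$. By the third, this ring contains $\exp(\Lambda)$. Hence $\exp(\Lambda)L\subset L$, and the discrete set $\Gamma$ is a subgroup. Given $(X,y)\in G_J$, left multiplication by an element of $\Lambda$ moves the first component into a fixed compact parallelepiped. Left multiplication by an element of $L$ then does the same for the second component, without changing the first. So $\Gamma\backslash G_J$ is compact.
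\end{proof}

This proves Theorem \ref{main} (i).

\section{A family of lattices}\label{family}

All that was used about the integers $c_i\geq 2$ is the equation
$$
(c_1^2-1)(c_2^2-1)=c_3^2-1,
$$
which says that $S_1S_2=S_3$. For every integer $n\geq 2$, it is solved by
$$
(c_1,c_2,c_3)=(n,\;n+1,\;n^2+n-1),
$$
both sides being equal to $(n-1)n(n+1)(n+2)$. We thus obtain lattices $\Gamma_n=\Lambda_n\ltimes L_n$ in $G_J$. The matrices in $L_n$, and in particular those in $\exp(\Lambda_n)$, have entries in the field
$$
K_n:=\QQ\big(\sqrt{n^2-1},\sqrt{n^2+2n}\big).
$$

\begin{definition}
Two groups are {\it abstractly commensurable} if they have isomorphic subgroups of finite index.
\end{definition}

The notion of commensurability in \cite{KL} requires in addition that the isomorphism extend to $G_J$, so it implies this one. As in \cite[Lemma 3.2]{KL}, we separate lattices by a field of eigenvalues.

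\begin{lemma}\label{comm}
If $\Gamma_m$ and $\Gamma_n$ are abstractly commensurable, then $\sqrt{m^2-1}\in K_n$.
\end{lemma}

\begin{proof}
Let $\Delta\subset\Gamma_n$ have finite index, and choose $k\geq1$ such that $\Delta$ contains the $k$-th power of every element of $\Gamma_n$. Then
$$
(\exp(kt_1H_1)-I)\,kL_n\subset[\Delta,\Delta]\subset L_n.
$$
Since $\exp(kt_1H_1)-I$ is invertible, $[\Delta,\Delta]$ is a lattice in $\RR^4$. Conjugation by $(X,y)\in\Delta$ acts on it as $\exp(X)$. The set $E(\Delta)$ of all eigenvalues of these maps therefore depends only on the abstract group $\Delta$. It lies in $K_n$ and contains $\exp(kt_1)=(n+\sqrt{n^2-1})^k$.

If $\Delta$ is isomorphic to a finite index subgroup of $\Gamma_m$, it follows that $K_n$ contains $(m+\sqrt{m^2-1})^l$ for some $l\geq 1$. This number equals $u+v\sqrt{m^2-1}$ with $u,v$ positive integers.
\end{proof}

\begin{corollary}
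The lattices $\Gamma_{p+1}$, where $p$ runs over the primes congruent to $3$ modulo $4$, are pairwise not abstractly commensurable.
\end{corollary}

\begin{proof}
Let $p>q$ be two such primes, and set $r:=p(p+2)$, $a:=q(q+2)$, $b:=(q+1)(q+3)$. If $\Gamma_{p+1}$ and $\Gamma_{q+1}$ were abstractly commensurable, Lemma \ref{comm} would give $\sqrt r\in\QQ(\sqrt a,\sqrt b)$. For a field $F\subset\RR$ and $d\in F$, an element of $F(\sqrt d)$ whose square lies in $F$ belongs to $F$ or to $F\sqrt d$. Applying this twice, we find that one of $r,ra,rb,rab$ is the square of a rational number. But $p\geq q+4$, so $p$ divides each of these integers exactly once.
\end{proof}

There are infinitely many such primes, so Theorem \ref{main} (iv) follows.

\section{$G_2$-geometry on the compact quotients}\label{geom}

Being left-invariant, $\vp$ and its metric $g=\sum_p(e^p)^2$ descend to $M=\Gamma\backslash G_J$ for every lattice $\Gamma$, and we may compute on $G_J$. Let $e_1,\dots,e_7$ be the frame dual to \eqref{coframe}. The indices range over $i,j\in\{1,2,3\}$, $a,b\in\{4,\dots,7\}$ and $p,q\in\{1,\dots,7\}$.

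\subsection{Formulas for the $3$-form and the Ricci tensor}
The following facts are due to Lauret \cite{L}. We include a direct proof.

\begin{proposition}\label{ric}
The form $\vp$ is closed, and the Ricci operator of $g$ in the frame $e_1,\dots,e_7$ is $\Diag(-4,-4,-4,0,0,0,0)$.
\end{proposition}

\begin{proof}
Since $\lambda_4+\lambda_{4+i}=2x_i$ and $\sum_a\lambda_a=0$, we have
\begin{equation}\label{coord}
\begin{aligned}
\vp=dx_{123}&+dx_1\wedge(\ee^{-2x_1}dy_{45}+\ee^{2x_1}dy_{67})\\
&+dx_2\wedge(\ee^{-2x_2}dy_{46}-\ee^{2x_2}dy_{57})\\
&-dx_3\wedge(\ee^{-2x_3}dy_{47}+\ee^{2x_3}dy_{56}),
\end{aligned}
\end{equation}
and each term is closed.

Write $H_i=\Diag(h_{i4},\dots,h_{i7})$, so that $d\lambda_a=\sum_ih_{ia}e^i$. The signs $h_{ia}$ satisfy
$$
\sum_ah_{ia}h_{ja}=4\delta_{ij},\qquad \sum_ih_{ia}h_{ib}=-1\quad(a\neq b).
$$
As $de^i=0$ and $de^a=-d\lambda_a\wedge e^a$, the equations $de^p=-\sum_q\theta^p_q\wedge e^q$ for the Levi-Civita connection forms are solved by
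$$
\theta^i_a=-\theta^a_i=h_{ia}e^a,\qquad \theta^i_j=\theta^a_b=0.
$$
The curvature forms $\Omega=d\theta+\theta\wedge\theta$ are thus
$$
\Omega^i_j=0,\qquad \Omega^i_a=-\Omega^a_i=-h_{ia}\,d\lambda_a\wedge e^a,\qquad \Omega^a_b=e^a\wedge e^b.
$$
From $\Ricci(e_q,\cdot)=\sum_p\iota_{e_p}\Omega^p_q$ we obtain
\[
\Ricci(e_i,\cdot)=-\sum_ah_{ia}\,d\lambda_a=-4e^i,\qquad \Ricci(e_a,\cdot)=-3e^a+3e^a=0. \qedhere
\]
\end{proof}

Hence $\scalar=-12$ and $|\Ricci|^2=48$, so $\scalar^2=3|\Ricci|^2$ at every point of $M$. Equality therefore holds in \eqref{est}, which proves Theorem \ref{main} (ii).

\begin{remark}
The ERP condition is often stated as the equation
$$
d\tau=\tfrac16|\tau|^2\vp+\tfrac16\ast(\tau\wedge\tau),\qquad \tau:=-\ast d\ast\vp,
$$
which on a compact manifold is equivalent to equality in \eqref{est} \cite[Remark 13]{B}. It can also be checked directly. Write $\vp=e^{123}+\sum_ie^i\wedge\omega_i$ as in \eqref{phi}, so that
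$$
\ast\vp=e^{4567}+e^{23}\wedge\omega_1+e^{31}\wedge\omega_2+e^{12}\wedge\omega_3,
$$
and consider the anti-self-dual forms $\sigma_1:=e^{45}-e^{67}$, $\sigma_2:=e^{46}+e^{57}$, $\sigma_3:=e^{56}-e^{47}$. By \eqref{coord}, $d\omega_i=-2e^i\wedge\sigma_i$ and $d\sigma_i=-2e^i\wedge\omega_i$. Thus $d\ast\vp=-2e^{123}\wedge\sum_i\sigma_i$ and $\tau=-2\sum_i\sigma_i$. It follows that $|\tau|^2=24$ and $\tau\wedge\tau=-24e^{4567}$, so both sides of the equation equal $4(\vp-e^{123})$.
\end{remark}

\subsection{Equivalence}
The metric of Bryant's example and all its multiples are invariant under $\Sl_2(\CC)\ltimes\CC^2$. This is the only property of that example we need.

\begin{proposition}\label{noniso}
Endow $B$ with any Riemannian metric invariant under $\Sl_2(\CC)\ltimes\CC^2$. Then no non-empty open subset of $B$ is isometric to an open subset of $(G_J,g)$.
\end{proposition}

\begin{proof}
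Suppose that $f$ is an isometry from an open set $U\subset B$ onto an open subset of $G_J$. By homogeneity, we may assume that $U$ contains the base point $o$. The image $P$ of the Ricci operator of $B$ is an invariant distribution, and it has rank $3$ by Proposition \ref{ric}.

As a real representation of $\SU(2)$, we have $T_oB=\pg\oplus\CC^2$, where $\pg=\mathfrak{sl}_2(\CC)/\mathfrak{su}(2)$ is the adjoint representation. The summands are irreducible of dimensions $3$ and $4$, so $P_o=\pg$. By invariance, the orbit $N:=\Sl_2(\CC)\cdot o=\Sl_2(\CC)/\SU(2)$ is everywhere tangent to $P$. Since $\pg$ is irreducible, the invariant metric induced on $N$ is a multiple of the metric of hyperbolic $3$-space.

On the other hand, $f$ maps $P$ to the image of the Ricci operator of $g$, which is spanned by $e_1,e_2,e_3$. So $y$ is locally constant on the $3$-manifold $f(N\cap U)$, and the induced metric there is $dx_1^2+dx_2^2+dx_3^2$. This metric is flat, a contradiction.
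\end{proof}

Since $M$ is locally isometric to $(G_J,g)$, this gives part (iii) and completes the proof of Theorem \ref{main}.

\end{document}
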